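# Limit laws for the charge pumped by a randomly moving quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time statistics of the charge pumped through a one-dimensional Fermi sea by a delta barrier in random motion, for any barrier strength and without an adiabatic approximation. For Brownian motion the charge is asymptotically Gaussian, with a variance linear in time. It consists of a snow-plow term with a reduced reflection probability, a term of opposite sign due to a depletion of the gas around the barrier, and an independent noise that never vanishes. For a weak barrier the fluctuations exceed the adiabatic prediction by a factor that diverges at least logarithmically. For a ballistic Levy walk with speed at most one third of the Fermi velocity we obtain the charge as an explicit functional of the path, together with its limit law. The main tool in the diffusive case is a trace-norm estimate showing that the excitations created in consecutive time intervals add up, apart from a squared-logarithmic error.

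## 1. Introduction

A potential that changes in time can carry charge between unbiased leads [1]. For slow driving this charge follows from the frozen scattering matrix [2–5], and for periodic driving from Floquet theory [6]. When a barrier is only translated, the adiabatic result is the "snow-plow" formula [4]. The current of a delta barrier in uniform motion is also known at any speed [7].

For random motion the existing theory mostly concerns a single particle. It covers the averaged scattering operator of a Brownian potential [8], and asymptotic completeness and dispersive estimates [9–11]. The averaged current through a confined noisy barrier has been calculated to second order in the barrier strength [12].

The pumping of a Fermi sea by a barrier performing Brownian motion (BM) or a Levy walk was studied by Derevyanko and Waltner [13]. They argued that the averaged wave function and current are mainly given by an adiabatic Berry phase contribution. They also found in simulations that the charge fluctuations grow much faster than the snow-plow formula predicts. The theory of these fluctuations was left open, since it involves fourth moments of non-Gaussian amplitudes. We know of no later solution.

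In this paper we obtain the growth law and the limit distribution of the charge for both types of motion. For BM the standard deviation grows exactly as $t^{1/2}$, so a larger exponent can only be transient. Its coefficient, however, can be arbitrarily many times the adiabatic one, and we identify the mechanism. For the Levy walk we derive a closed formula in a range of speeds that includes the one simulated in [13].

We also determine how far the adiabatic picture of the averages holds for BM. The mean forward amplitude has its static value, but the mean reflection probability is always strictly smaller than the static one. We bound it from both sides for all parameters.

## 2. Problem statement and the model

We consider spinless non-interacting electrons on the line at zero temperature and set $\hbar=m=1$. Each electron obeys
$$
i\partial_t\psi=H_0\psi+\Omega\,\delta(x-\gamma(t))\psi,\qquad H_0=p^2/2, \tag{1}
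$$
with $\Omega>0$ and $\gamma(0)=0$. The static scattering amplitudes and probabilities are
$$
r_k=\frac{\Omega}{ik-\Omega},\qquad t_k=\frac{k}{k+i\Omega},\qquad R_k=1-T_k=\frac{\Omega^2}{k^2+\Omega^2}. \tag{2}
$$
We write $\mathbb E$ for the average over paths. For BM, $\mathbb E\gamma(t)^2=2Dt$ with $D>0$. The Levy walk consists of flights with alternating velocities $\pm v_0$, the first sign being symmetric. The durations are independent and identically distributed, with $\mathrm{Prob}(\tau>t)\sim\mathrm{const}\cdot t^{-\alpha}$ and $0<\alpha<1$.

Let $P$ be the projection on momenta $|p|<k_F$. Let $P_\Omega$ be the Fermi projection of $H_0+\Omega\delta(x)$ at the same energy, which is the initial state. If $U$ is the propagator of (1), the charge pumped past a detector at $x=L$ is $-eN_L(t)$, where
$$
N_L(t)=\mathrm{Tr}\,\theta(x-L)\left[U(t,0)P_\Omega U(t,0)^\dagger-P_\Omega\right]. \tag{3}
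$$
This is the integrated current of [13], rewritten with the continuity equation in a form that remains meaningful for Brownian paths. It is a quantum expectation value, so its randomness comes from the path alone. We denote its standard deviation by $\sigma_N(t)$. The snow-plow prediction is
$$
N_L(t)\approx\mu_0\gamma(t),\qquad \mu_0=k_FR_{k_F}/\pi. \tag{4}
$$
Our main goal is to prove that for BM and $L=O(\sqrt t)$ it must be replaced by
$$
N_L(t)=\mu\,\gamma(t)+\nu\,[L-\gamma(t)]+\xi(t)+o(\sqrt t). \tag{5}
$$
Here $0<\mu<\mu_0$, $\nu>0$, and $\xi(t)$ is of order $\sqrt t$, asymptotically Gaussian and asymptotically independent of $\gamma(t)$. The precise statements for both motions are in Section 6.

Below, $\|\cdot\|_1$ is the trace norm. The constants $C$ and $c$ depend only on the parameters of the model.

## 3. The dynamics of the Fermi sea

Let $\gamma$ be any continuous path on $[a,b]$. Define $\Gamma:L^2(\mathbb R)\to L^2(a,b)$ by $(\Gamma f)(t)=(e^{-itH_0}f)(\gamma(t))$. A plane wave is mapped to $\phi_k(t)=e^{ik\gamma(t)-ik^2t/2}$. Let $G$ have the kernel
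$$
G(t,s)=\theta(t-s)\int\frac{dp}{2\pi}\phi_p(t)\phi_p^*(s)=\theta(t-s)\frac{e^{i[\gamma(t)-\gamma(s)]^2/2(t-s)}}{\sqrt{2\pi i(t-s)}}. \tag{6}
$$
Duhamel's formula gives the usual Volterra equation for $\psi(\gamma(t),t)$. Solving it yields the propagator in the interaction picture,
$$
S(b,a)=e^{ibH_0}U(b,a)e^{-iaH_0}=1-i\Omega\,\Gamma^\dagger(1+i\Omega G)^{-1}\Gamma. \tag{7}
$$
The Neumann series converges for every path, because $|G(t,s)|$ is an Abel kernel. The identity $\Gamma\Gamma^\dagger=G+G^\dagger$ shows that $\Gamma$ is bounded and that $S$ is unitary. The triangular form of $G$ gives the composition law for consecutive intervals.

By the Schur test, $G$, $\Gamma$ and $S$ are norm continuous under uniform convergence of paths. The Brownian model is thus the limit of its piecewise linear approximations, as in the Stratonovich convention of [13]. Shifting the origin of time or space conjugates $S$ by a unitary function of $p$. Adding $vt$ to the path replaces $S$ by $e^{ivx}Se^{-ivx}$.

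Now cut $[a,b]$ at the integers, with cut points $s_j$, and let $\|u\|_*$ be the sum of the $L^2$ norms of $u$ on the pieces. We have $S-1=\sum_jS(b,s_j)[S(s_j,s_{j-1})-1]$. Applying (7) to each piece gives
$$
S-1=F\Gamma=-\Gamma^\dagger F^\dagger S,\qquad \|Fu\|\le C\|u\|_*, \tag{8}
$$
where $C$ depends on neither the path nor the interval.

The excitations created in the interval are described by
$$
Y(b,a)=SPS^\dagger-P=(S-1)PS^\dagger+P(S^\dagger-1).
$$
Move the origin to the start of the $j$th piece, and let $o_j$ be the oscillation of $\gamma$ on it. For $|k|\le k_F$ the $k$-derivative of $\phi_k$ is bounded there by $C(1+o_j)$. Its cosine series in $k$ therefore converges absolutely, which bounds the trace norm of $\Gamma P$ on that piece. Hence
$$
\|Y(b,a)\|_1\le2\|(S-1)P\|_1\le C\sum_j(1+o_j). \tag{9}
$$
The same estimate shows that $Y$ is continuous in the path in trace norm. For consecutive intervals, labelled 1 and 2,
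$$
Y=Y_2+S_2Y_1S_2^\dagger. \tag{10}
$$
Cyclicity of the trace gives, for bounded self-adjoint $Z$,
$$
\mathrm{Tr}\,Y=0,\qquad|\mathrm{Tr}\,ZY|\le2\|Z(S-1)\|_1. \tag{11}
$$

The difference between $P_\Omega$ and $P$ has only a small effect. Appendix A shows that, for every path,
$$
\left\|UP_\Omega U^\dagger-P_\Omega-e^{-itH_0}Y(t,0)e^{itH_0}\right\|_1\le C\ln(2+t). \tag{12}
$$
In particular (3) is well defined, and $\|Y(t,0)\|_1\le C\ln(2+t)$ for a barrier at rest.

In momentum space $S(t,0)-1$ has the kernel $A(k',k)/2\pi$, where $A(k',k)=-i\Omega\langle\phi_{k'},(1+i\Omega G)^{-1}\phi_k\rangle$. From $\Gamma\Gamma^\dagger=G+G^\dagger$ we get the optical theorem,
$$
\int\frac{dk'}{2\pi}|A(k',k)|^2=\int\frac{dk'}{2\pi}|A(k,k')|^2=-2\,\mathrm{Re}\,A(k,k). \tag{13}
$$
Cutting on both sides gives $S-1=\sum_{i\ge j}\Gamma_i^\dagger C_{ij}\Gamma_j$ with $\|C_{ij}\|\le C$, so that $|A|\le C(1+t)^2$.

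Finally, the net number of right movers created up to time $t$ is
$$
q(t)=\mathrm{Tr}\,\theta(p)Y(t,0)=\Bigg(\iint_{-k_F<k<0<k'}-\iint_{k'<0<k<k_F}\Bigg)\frac{dk\,dk'}{4\pi^2}|A(k',k)|^2. \tag{14}
$$
The last form uses the fact that each half of the Fermi sea gives a traceless contribution to $Y$. The functional $q$ depends only on the increments of the path and is odd under $\gamma\to-\gamma$.

## 4. The asymptotic additivity of excitations

An excitation that has left a diffusing barrier is unlikely to meet it again. To make this quantitative, take two consecutive finite intervals and put the origin of time and space at their common end. By (10) the defect $Y-Y_1-Y_2$ has trace norm at most $2\|X\|_1$, where by (8)
$$
X=(S_2-1)Y_1=F_2\,\Gamma_2P\Gamma_1^\dagger\,F_1^\dagger-F_2\,\Gamma_2\Gamma_1^\dagger\,F_1^\dagger S_1PS_1^\dagger. \tag{15}
$$
Unitarity gives $\|X\|\le2$, so it suffices to show that $X$ is close to an operator of low rank. We use piecewise polynomial approximation of kernels, a standard method for estimating singular values [14].

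For $s<0<t$ the kernels of $\Gamma_2\Gamma_1^\dagger$ and $\Gamma_2P\Gamma_1^\dagger$ are
$$
\int\frac{dk}{2\pi}\,\phi_k(t)\,\phi_k(s)^{-1}, \tag{16}
$$
taken over $\mathbb R$ and $[-k_F,k_F]$ respectively. Rotate the first contour to $e^{-i\pi/4}\mathbb R$. Deform the second to the polygon through $-k_F,-z,0,z,k_F$, where $z=(1-i)k_F/2$. Let $\mathcal C$ be the union of the two contours, and let $d(k)$ be the distance from $k$ to $\{0,\pm k_F\}$.

The path enters only through
$$
M=\max\Big\{0,\ \sup_{s\ne0}\Big[\frac{\gamma(s)^2}{|s|}-\frac18\big|\ln|s|\big|\Big]\Big\}, \tag{17}
$$
where the supremum runs over the two intervals. For BM, the supremum of $\gamma^2/|s|$ on $2^m\le|s|\le2^{m+1}$ has an exponential tail independent of $m$. Thus $\mathrm{Prob}(M>y)\le C\sum_me^{-c(y+|m|)}$, and every moment of $M$ is bounded uniformly in the intervals.

Write $k=k_1-ik_2$. From $k_2\gamma\le\gamma^2/t+k_2^2t/4$ we obtain
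$$
|\phi_k(t)|\le e^M\max(t,1/t)^{1/8}\,e^{(k_2^2/4-k_1k_2)t}. \tag{18}
$$
The factor $\phi_k(s)^{-1}$ obeys the same bound with $|s|$ in place of $t$. On the disc of radius $d(k)/10$ about any $k\in\mathcal C$, the last exponent is at most $-c\,d(k)^2t$. On that disc both factors therefore satisfy
$$
\|\phi\|_*\le Ce^M\max(d^{-3/4},d^{-9/4}), \tag{19}
$$
however long the intervals are.

Let $\ell$ be 2 plus the length of the shorter interval. We approximate the factor belonging to that interval by a function $\tilde\phi_k$, defined in terms of an integer $n\ge3$.

- For $d\le1/(2\ell)$, take $n$ terms of the Taylor series in $k$ about the nearest of $0,\pm k_F$. Using (18) on a disc of radius $1/\ell$, the error in $\|\cdot\|_*$ is at most $Ce^M\ell^{9/8}(\ell d)^n$.
- For $1/(2\ell)<d\le2^n$, cut the contour into $O(n+\ln\ell)$ arcs, each lying within $d(k)/20$ of one of its points $k$. Take $n$ Taylor terms on each arc. By (19) the error is at most $Ce^M\ell^{9/4}2^{-n}$.
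- For $d>2^n$, put $\tilde\phi_k=0$. The error is at most $Ce^Md^{-3/4}$.

The functions $\tilde\phi_k$ span a space of dimension at most $Cn(n+\ln\ell)$. Integrating the three bounds gives
$$
\int_{\mathcal C}\|\phi_k-\tilde\phi_k\|_*\max(d^{-1/2},d^{-9/4})\,|dk|\le Ce^M\ell^4\,2^{-n/4}. \tag{20}
$$
Insert this approximation in (15) and bound the other factor by (19). Then $X$ is an operator of rank at most $Cn(n+\ln\ell)$, plus a remainder of trace norm at most $Ce^{2M}\ell^42^{-n/4}$.

Choose $n$ of order $M+\ln\ell$, so that the remainder is at most 1. The finite-rank part then has operator norm at most 3, and its trace norm is at most three times its rank. We have proved the following statement.

*For every continuous path and any two consecutive intervals,*
$$
\|Y-Y_1-Y_2\|_1=\|S_2Y_1S_2^\dagger-Y_1\|_1\le C(M+\ln\ell)^2. \tag{21}
$$

The same argument relates $q$ to a detector placed at the barrier. Put the origin at the end of the path and let
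$$
Z=\theta(x)-\theta(p)=\theta(x)\theta(-p)-\theta(-x)\theta(p).
$$
The kernel of $Z\Gamma^\dagger$ is (16) on $e^{-i\pi/4}\mathbb R$, with $\phi_k(t)$ replaced by $\pm\theta(\pm x)e^{ikx}$ for $\pm\mathrm{Im}\,k>0$. This function has norm at most $Cd^{-1/2}$, so (20) applies to $Z(S-1)$. With (11) and (12) we obtain
$$
|N_{\gamma(t)}(t)-q(t)|\le C\,[M+\ln(2+t)]^2, \tag{22}
$$
where $M$ refers to the final time.

## 5. The disorder-averaged scattering rates

In this section the motion is Brownian. Put $\beta=D+i/2$. The basic average is
$$
\mathbb E\,\phi_p(t)\phi_k^*(t)=e^{-\Lambda(p,k)t},\qquad\Lambda(p,k)=D(p-k)^2+\tfrac i2(p^2-k^2). \tag{23}
$$

### 5.1. The mean amplitude

First moments of the scattering operator can be calculated for Brownian potentials [8]. We need the case of a point barrier, with a remainder estimate.

Let $m_k(t)=\mathbb E\,\phi_k^*(t)[(1+i\Omega G)^{-1}\phi_k](t)$. Independence of increments turns the Volterra equation into the convolution equation
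$$
m_k=1-i\Omega\,g_k*m_k,\qquad g_k(t)=(4\pi\beta t)^{-1/2}e^{-k^2t/4\beta}.
$$
The Laplace transform of $g_k$ at $\epsilon$ is $1/z_k$, where $z_k=\sqrt{k^2+4\beta\epsilon}$. That of $m_k$ is $\tilde t_k/\epsilon$, where $\tilde t_k=z_k/(z_k+i\Omega)$. Since $\mathrm{Re}(i\Omega/\sqrt{4\beta})>0$, inversion gives
$$
m_k(t)=1-i\Omega\int_0^te^{-k^2s/4\beta}K(s)\,ds,\qquad K(s)=\frac1{\pi\sqrt{4\beta}}\int_0^\infty\frac{\sqrt y\,e^{-ys}\,dy}{y-\Omega^2/4\beta}. \tag{24}
$$
Here $|K(s)|\le C\min(s^{-1/2},s^{-3/2})$. Hence $m_k(t)=t_{|k|}+O(t^{-1/2})$ uniformly in $k$, so the mean forward amplitude is the static one. By (13),
$$
\int\frac{dk'}{2\pi}\,\mathbb E|A(k',k)|^2=2|k|R_k\,t+O(\sqrt t), \tag{25}
$$
uniformly in $k$. The derivation also holds for $D=0$.

### 5.2. The transition probabilities

We bound $\mathbb E|A|^2$ from below by correlating $A$ with $B=\langle\phi_{k'},\phi_k\rangle$, which is the Born amplitude up to a constant. Define
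$$
\langle f\rangle_\epsilon=\epsilon^2\int_0^\infty e^{-\epsilon t}\,\mathbb Ef(t)\,dt.
$$
As $\epsilon\to0$ this tends to $\lim\mathbb Ef(t)/t$ whenever the latter exists. By (23), $\langle|B|^2\rangle_\epsilon=2\,\mathrm{Re}\,[\epsilon+\Lambda(k,k')]^{-1}$.

Expand $A$ in powers of $G$. The single time variable of $B$ lies before all the scattering times, after all of them, or between two of them. In each case the average factorizes over the gaps between consecutive times. A propagator $G$ lying wholly before the time of $B$ contributes $1/z_k$, and one wholly after it contributes $1/z_{k'}$. Summing the geometric series gives
$$
\langle B^*A\rangle_\epsilon=-i\Omega\left[\frac{\tilde t_{k'}}{\epsilon+\Lambda(k,k')}+\frac{\tilde t_k}{\epsilon+\Lambda(k',k)}-i\Omega\,\tilde t_k\tilde t_{k'}I\right]. \tag{26}
$$
The factor $I$ comes from the propagator that straddles the time of $B$:
$$
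I=\int\frac{dp/2\pi}{[\epsilon+\Lambda(p,k)][\epsilon+\Lambda(p,k')]}=\frac{4\beta(z_k+z_{k'})}{z_kz_{k'}\left[(z_k+z_{k'})^2+4D^2(k-k')^2\right]}. \tag{27}
$$
It is evaluated by residues, the zeros of $\epsilon+\Lambda(p,k)$ being $p=(2Dk\pm iz_k)/2\beta$. The expansion converges absolutely for large $\epsilon$. Since $A$ grows at most polynomially in $t$, (26) extends to all $\epsilon>0$ by analyticity.

Let $k\ne k'$, both nonzero. As $\epsilon\to0$, $\langle|B|^2\rangle_\epsilon$ tends to
$$
W(k,k')=\frac{8D}{(k+k')^2+4D^2(k-k')^2}. \tag{28}
$$
Substituting $z_k=|k|$ in (27), one finds that
$$
\frac1{|k|\Lambda(k,k')}+\frac1{|k'|\Lambda(k',k)}-I=-\frac{iW\,\theta(-kk')}{\beta^*|k-k'|}.
$$
Consequently
$$
\lim_{\epsilon\to0}\langle B^*A\rangle_\epsilon=-i\Omega\,t_{|k|}t_{|k'|}W\left[1+\frac{\Omega\,\theta(-kk')}{\beta^*|k-k'|}\right]. \tag{29}
$$
The bracket has real part at least 1. The Cauchy–Schwarz inequality now gives, for every barrier strength,
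$$
\liminf_{\epsilon\to0}\langle|A(k',k)|^2\rangle_\epsilon\ge w(k,k')\equiv\Omega^2T_kT_{k'}W(k,k'). \tag{30}
$$
There is also an elastic peak at $k'=k$. For $k>0$ and $k'=k+\epsilon y$, the same inequality and (26) give
$$
\liminf_{\epsilon\to0}\epsilon\langle|A|^2\rangle_\epsilon\ge\frac{2\Omega^2T_k}{1+k^2y^2}.
$$
By Fatou's lemma, every neighbourhood of $k$ therefore carries a rate of at least $\Omega^2T_k/k=kR_k$. This is half of the total in (25).

The mean reflection probability is
$$
\bar R_k=\lim_{t\to\infty}\frac1{kt}\int_{-\infty}^0\frac{dk'}{2\pi}\,\mathbb E|A(k',k)|^2. \tag{31}
$$
The existence of the limit is proved in Section 6.2. Integrating (30) over $k'<0$ bounds it from below. Subtracting the peak and the integral of (30) over $k'>0$ from (25) bounds it from above:
$$
k\int_{-\infty}^0\frac{dk'}{2\pi}T_{k'}W\ \le\ \frac{\bar R_k}{R_k}\ \le\ 1-k\int_0^\infty\frac{dk'}{2\pi}T_{k'}W. \tag{32}
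$$
The measure $kW\,dk'/2\pi$ has total mass 1, of which $(2/\pi)\arctan(1/2D)$ lies on $k'<0$. Also $\int R_{k'}\,dk'=\pi\Omega$. We conclude:

*For all $k,\Omega,D>0$ one has $0<\bar R_k<R_k$. For a weak barrier at fixed $D$,*
$$
\frac{\bar R_k}{R_k}=\frac2\pi\arctan\frac1{2D}+O(\Omega/k). \tag{33}
$$

The Berry phase value of the averaged current in [13] corresponds to $\bar R_k=R_k$, so it is never exact. It is recovered as $D\to0$: if the bracket in (29) is kept, the lower bound in (32) tends to 1.

## 6. The fluctuations of the pumped charge

### 6.1. Levy walk

Assume $3v_0\le k_F$. Let there be $n(t)$ flights up to time $t$, ending at times $s_j$, with the last one cut off at $t$. By (10),
$$
Y(t,0)=\sum_jS(t,s_j)\,Y(s_j,s_{j-1})\,S(t,s_j)^\dagger.
$$
Fix $\eta>0$. We evaluate the contribution of a flight of duration $\tau$ up to an error $C\eta\tau+C_\eta$, uniformly in $L$, $t$ and the rest of the path. By symmetry we may take its velocity to be $+v_0$. We place the origin at its start.

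In the frame of the barrier the Fermi projection is
$$
1(|p|<k_F-v_0)+\Delta,\qquad\Delta=1(-k_F-v_0<p<-k_F+v_0). \tag{34}
$$
By the remark after (12), the first term contributes $O(\ln(2+\tau))$ in trace norm. Replace $\Delta$ by $f(p)=2\pi|\hat g(p)|^2/|p|\le1$, where $\hat g$ is smooth and compactly supported inside the window. By (8) this changes the contribution by at most $C(1+\tau)\|\Gamma_{[0,1]}(\Delta-f)\|_1$. Since $\Gamma_{[0,1]}\Delta$ is of trace class, we can choose $g$ so that both this norm and $\int|\Delta-f|\,dp$ are below $\eta$.

We now use a train of wave packets, as in [15]:
$$
f(p)=\int_{\mathbb R}ds\,|g_s\rangle\langle g_s|,\qquad g_s=e^{isH_0}g.
$$
By (8) and non-stationary phase, $\|(S-1)g_s\|$ decays faster than any power of the distance from $s$ to $[0,\tau]$. For $s$ inside the interval, $S(\tau,0)g_s=e^{isH_0}S(\tau-s,-s)g$. The wave operators of the static barrier exist and are complete [16]. Thus $S(b,a)g\to\hat Sg$ as $b,-a\to\infty$, where $\hat S$ is the scattering operator with the amplitudes (2). In trace norm,
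$$
SfS^\dagger-f=\int_0^\tau ds\,\left(|\hat Sg_s\rangle\langle\hat Sg_s|-|g_s\rangle\langle g_s|\right)+O(\eta\tau+C_\eta). \tag{35}
$$

In the laboratory frame, the packets labelled $s$ have fixed shapes at time $s$ and are located at $\gamma(s)$. Their momenta are $v_0\pm u$, where $u$ lies in a compact subset of $(k_F-v_0,k_F+v_0)$. Because $3v_0\le k_F$, all of them are strictly faster than the barrier. By non-stationary phase their amplitude at the barrier at a later time $s'$ is at most $C_\eta(1+s'-s)^{-3}$, whatever the later path. By (8), the subsequent evolution changes (35) by at most $C_\eta$.

At time $t$ the detector measures the probability that $p+x/(t-s)$ exceeds $\kappa=[L-\gamma(s)]/(t-s)$ in one of these fixed packets. The distribution of $p$ is continuous. Hence, as $t-s\to\infty$, this probability approaches that of $p>\kappa$ uniformly in $\kappa$. A reflection changes the count exactly when $v_0-u<\kappa<v_0+u$, and by (35) reflections occur at the rate $uR_uf(-u)\,du/2\pi$.

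Summing over the flights and using (12) leaves an error $C\eta t+C_\eta n(t)$. The mean flight time is infinite, so by renewal theory $n(t)/t\to0$ almost surely and in mean square. As $\eta$ is arbitrary, we obtain the following result.

*For a Levy walk with $3v_0\le k_F$ and any $\Omega>0$,*
$$
N_L(t)=\int_0^tJ\Big(\dot\gamma(s),\frac{L-\gamma(s)}{t-s}\Big)ds+o(t), \tag{36}
$$
*uniformly in $L$, almost surely and in mean square. Here, with an oriented integral,*
$$
J(v,\kappa)=\int_{k_F-v}^{k_F+v}\frac{du}{2\pi}\,uR_u\,\theta(u-|\kappa-v|). \tag{37}
$$

For $L=\gamma(t)$ the step function equals 1, and
$$
N_{\gamma(t)}(t)=J_0\frac{\gamma(t)}{v_0}+o(t),\qquad J_0=\frac{\Omega^2}{4\pi}\ln\frac{(k_F+v_0)^2+\Omega^2}{(k_F-v_0)^2+\Omega^2}. \tag{38}
$$
The logarithm is the one found for uniform motion in [7]. It is known that $\gamma(t)/v_0t$ converges to the symmetric Lamperti law on $[-1,1]$, which has variance $1-\alpha$ and is the arcsine law for $\alpha=1/2$ [17, 18]. The ratio $N_{\gamma(t)}/J_0t$ has the same limit, and $\sigma_N\sim\sqrt{1-\alpha}\,J_0t$.

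A detector at $L=\lambda t$ also has a limit law. The rescaled sums of right and left flight times converge to independent stable subordinators, which have no common jumps. Any uniform limit of the paths $\gamma(ts)/t$ passes through the turning points that these determine. Between turning points its mean slope is $\pm v_0$, so the speed bound forces it to be linear. The rescaled paths therefore converge in law.

The integral (36) is continuous under this convergence. Indeed, its integrand can be written as $\sum_\pm\frac12(1\pm\dot\gamma/v_0)J(\pm v_0,\kappa)$, and $\dot\gamma$ converges weakly. Thus *$N_{\lambda t}(t)/t$ converges in law and $\sigma_N/t$ has a limit, which is at most $J_0$*. The limit is positive for $|\lambda|<k_F+2v_0$. The reason is that both straight paths lie in the support of the limit walk and give different values in (36).

For the values $\Omega=0.5k_F$, $v_0=0.3k_F$ and $\alpha=1/2$ used in [13], we have $J_0/\mu_0v_0=\frac{25}{24}\ln\frac{97}{37}\approx1.004$. The asymptotic $\sigma_N$ is then less than 1.5 times the adiabatic value $\mu_0v_0t/\sqrt2$, for any detector. The excess of almost an order of magnitude reported there cannot be the large-time behaviour of the continuum model.

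### 6.2. The Brownian motion

We use a dyadic decomposition of the kind familiar from the range of random walks [19]. Divide $[0,nh]$ into blocks of length $h\ge1$, with excitation operators $Y_j$. The charges $q_j=\mathrm{Tr}\,\theta(p)Y_j$ are independent, identically distributed and centred.

Merge neighbouring blocks in pairs, then the pairs in pairs, and so on. At stage $m\ge0$ there are at most $n2^{-m}$ mergers. By (21), each has a defect of root mean square at most $C\ln^2(2+2^mh)$. Therefore
$$
\mathbb E\Big\|Y(nh,0)-\sum_jY_j\Big\|_1\le Cn\ln^2(2+h). \tag{39}
$$
The defects of $q$ at a given stage are independent, and they are centred because they are odd in $\gamma$. Adding their variances within each stage and then summing over stages gives
$$
\Big[\mathbb E\Big(q(nh)-\sum_jq_j\Big)^2\Big]^{1/2}\le C\sqrt n\,\ln^2(2+h). \tag{40}
$$
By (9) and (21), an incomplete last block contributes $O(1)$ at fixed $h$. Hence $(q(t),\gamma(t))/\sqrt t$ lies within $Ch^{-1/2}\ln^2(2+h)+o(1)$, in root mean square, of a normalized sum of independent identically distributed vectors. Let $t\to\infty$ and then $h\to\infty$. The pair converges to a centred Gaussian vector, together with its covariance matrix. Define
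$$
\mu=\lim_{t\to\infty}\frac{\mathbb E[q(t)\gamma(t)]}{2Dt},\qquad\xi=q-\mu\gamma,\qquad\sigma_\xi^2=\lim_{t\to\infty}\frac{\mathbb E\xi(t)^2}{t}.
$$
The Gaussian limits of $\xi/\sqrt t$ and $\gamma/\sqrt t$ are uncorrelated and hence independent.

To identify $\mu$, add a drift $v$ to the path. The Cameron–Martin density $\exp[v\gamma(t)/2D-v^2t/4D]$ gives $\mathbb E[q\gamma]=2D\,\partial_v\mathbb Eq|_{v=0}$. On the other hand, the drift shifts all limits of integration in (14) by $-v$. The resulting derivative is bounded at fixed $t$, so it can be taken inside the average.

The boundaries $k=0$ and $k'=0$ contribute $O(\sqrt t)$, by (13) and (25). The boundaries $k=\pm k_F$ contribute equally, by symmetry. Thus
$$
\frac{\mathbb E[q(t)\gamma(t)]}{2D}=\frac1\pi\int_{-\infty}^0\frac{dk'}{2\pi}\,\mathbb E|A(k',k_F)|^2+O(\sqrt t).
$$
Since $k_F$ is arbitrary, the limit (31) exists, and
$$
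\mu=k_F\bar R_{k_F}/\pi,\qquad0<\mu<\mu_0. \tag{41}
$$

It remains to account for the charge between the barrier and the detector. By (39) the rates
$$
\bar J(\kappa)=\lim_{h\to\infty}h^{-1}\,\mathbb E\,\mathrm{Tr}\,\theta(p-\kappa)Y(h,0) \tag{42}
$$
exist, with an error $O(h^{-1}\ln^2h)$ uniformly in $\kappa$. Also $\bar J(0)=0$. Appendix B proves that, for $L=O(\sqrt t)$ and in mean square,
$$
N_L(t)-N_{\gamma(t)}(t)=\nu\,[L-\gamma(t)]+o(\sqrt t),\qquad\nu=\int_0^\infty\frac{\bar J(\kappa)}{\kappa^2}\,d\kappa<\infty. \tag{43}
$$
The constant $\nu$ is the density deficit around the barrier. It arises because the electrons lifted out of the Fermi sea leave faster than their holes.

For $\kappa>k_F$, the mean trace in (42) is the integral of $\mathbb E|A|^2/4\pi^2$ over $k'>\kappa$, $|k|<k_F$. For $0<\kappa<k_F$, unitarity and $\mathbb Eq=0$ show that it is the same integral over $0<k'<\kappa$, $|k|>k_F$. Apply (30) and Fatou's lemma, integrate over $\kappa$, and use the symmetries $w(k,k')=w(k',k)=w(-k,-k')$. This gives
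$$
\nu\ge\int_0^{k_F}\frac{dk}{2\pi}\int_{|k'|>k_F}\frac{dk'}{2\pi}\Big(\frac1k-\frac1{|k'|}\Big)\,\Omega^2T_kT_{k'}W(k,k')>0. \tag{44}
$$
Appendix C proves that $\sigma_\xi>0$. Combining (22), (41) and (43), we reach the main result.

*Let $\Omega,k_F,D>0$, and let $L=O(\sqrt t)$ be non-random. Then (5) holds in mean square, with $\mu$ given by (41) and $\nu$ by (43). The variable $[N_L(t)-\nu L]/\sqrt t$ converges in law to a centred Gaussian. Its variance is*
$$
\lim_{t\to\infty}\frac{\sigma_N^2(t)}t=2D(\mu-\nu)^2+\sigma_\xi^2,\qquad\sigma_\xi>0. \tag{45}
$$

For a weak barrier the slow holes dominate (44). At fixed $D$ and $k_F$,
$$
\int_{|k'|>k_F}W\,dk'=\frac{16D}{(1+4D^2)k_F}+O(k),\qquad\int_0^{k_F}T_k\frac{dk}k=\ln\frac{k_F}\Omega+O(1).
$$
Moreover $T_{k'}=1+O(\Omega^2)$, and the term $1/|k'|$ contributes $O(\Omega^2)$. Since $\mu<\mu_0\le\Omega^2/\pi k_F$, we obtain the following comparison with the adiabatic theory.

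*As $\Omega/k_F\to0$ at fixed $D$,*
$$
\lim_{t\to\infty}\frac{\sigma_N(t)}{\mu_0\sqrt{2Dt}}\ \ge\ \frac{\nu-\mu}{\mu_0}\ \ge\ \frac{4D}{\pi(1+4D^2)}\ln\frac{k_F}\Omega-O(1). \tag{46}
$$

In this regime the charge is negatively correlated with the displacement of the barrier, so even the sign of (4) is reversed.

## 7. Conclusions and outlook

The charge pumped by a Brownian barrier has the same growth exponent as in the adiabatic theory, but it differs from the snow-plow formula in three ways. The reflection probability is reduced. The barrier carries a density deficit along with it, and for a weak barrier this makes the fluctuations arbitrarily large compared with the adiabatic ones. There is also an independent noise, so no choice of coefficient in (4) describes the charge path by path. For the Levy walk the charge is ballistic and is given by (36).

Several questions remain. We have characterized $\mu$, $\nu$ and $\sigma_\xi$ by limits and bounds, not in closed form, and (46) is only a lower bound. Our results are asymptotic and do not describe the transients in the simulations of [13]. For $v_0>k_F/3$ the barrier can overtake its own excitations, and repeated scattering must be included. Barriers of finite width and the full counting statistics of the charge would be natural next steps.

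## Appendix A. The initial state

The static scattering states are $e^{\pm ikx}+r_ke_k(x)$, where $e_k(x)=e^{ik|x|}$. Using $r_k+r_k^*+2|r_k|^2=0$ and $r_{-k}=r_k^*$, one finds
$$
(P_\Omega-P)(x,y)=\int_{-k_F}^{k_F}\frac{dk}{2\pi}\,r_k\,e_k(x)e_k(y).
$$
Move the contour to the upper semicircle $|k|=k_F$. There $|r_k|\le1$ and $\|e_k\|^2=1/\mathrm{Im}\,k$.

Let $V=e^{ik_F^2t/2}U(t,0)$. We claim that $\|(V-1)e_k\|\le C(1+t)$ on the semicircle.

First, $e_k$ is an average of pairs of plane waves truncated to intervals. Their free evolution consists of Fresnel integrals and is uniformly bounded. By (8), $\|(S-1)e_k\|\le C(1+t)$.

Second, the Fourier transform of $e_k$ is $2ik/(k^2-p^2)$, and $|k^2-p^2|\ge|k_F^2-p^2|$. Hence $\|(e^{it(k_F^2-p^2)/2}-1)e_k\|\le C(1+t)$. The two bounds prove the claim.

Unitarity also gives $\|(V-1)e_k\|\le2\|e_k\|$. Therefore
$$
\|(V-1)(P_\Omega-P)\|_1\le C\int\min\Big(\frac1{\mathrm{Im}\,k},\frac{1+t}{\sqrt{\mathrm{Im}\,k}}\Big)|dk|\le C\ln(2+t).
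$$
Here the contour representation is applied first to functions in $L^1\cap L^2$ and then extended by density. The operator in (12) equals $V(P_\Omega-P)V^\dagger-(P_\Omega-P)$, whose trace norm is at most twice this bound. The constant is locally uniform in $k_F>0$.

## Appendix B. The charge between the barrier and the detector

Move the origin to the end of the path and put
$$
X(r)=\mathrm{Tr}\,[\theta(x)-\theta(x-r)]\,Y(0,-t).
$$
By (12), the left side of (43) is $-X(r)+O(\ln t)$, where $r$ is the position of the detector relative to the barrier.

We first take a non-random $r\ge1$ and let $\chi=1(0<x<r)$. Fix $u_0,h\ge1$ and let $n=\lceil u_0r/h\rceil$. If $nh<t$, cut the path at $-nh$. By (21) this costs $O(\ln^2t)$ in every moment norm.

**The remote part.** For $s\le-nh$ the kernel of $\Gamma^\dagger$ is $(2\pi i|s|)^{-1/2}e^{i[x-\gamma(s)]^2/2|s|}$. For complex $|x|\le2r$ its modulus is at most $e^H$, where
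$$
H=\frac{4r}{u_0}+2r\sup_{s\le-u_0r}\Big|\frac{\gamma(s)}s\Big|.
$$
By time inversion of BM, the second term is $O(\sqrt r)$ in every moment norm. Keeping $m$ Taylor terms in $x$ and using (8), we approximate $\chi(S-1)$ by an operator of rank at most $m$. The error in trace norm is at most $C\sqrt r(1+t)e^H2^{-m}$. The rank argument of Section 4 and (11) then give
$$
|\mathrm{Tr}\,\chi Y(-nh,-t)|\le C\,[H+\ln(2+t)]. \tag{B.1}
$$

**The recent part.** Let $r=y\sqrt t$ with fixed $y>0$. By (39) we may replace $Y(0,-nh)$ by the sum over its blocks. The block starting at $-jh$ contributes
$$
\mathrm{Tr}\,1\big(0<x+\gamma(-jh)+jhp<r\big)\,\tilde Y_j,
$$
where the $\tilde Y_j$ are independent copies of $Y(h,0)$.

Let $r\to\infty$ with $jh/r\to u>0$. Then $\gamma(-jh)/r\to0$ in probability, and $[x+\gamma(-jh)+jhp]/r\to up$ in the strong resolvent sense, in probability. Spectral projections on an interval converge strongly when its endpoints are not eigenvalues of the limit [20]. Since $\tilde Y_j$ is of trace class, we may replace the projection by $1(0<p<r/jh)$. The errors are dominated by $2\|\tilde Y_j\|_1$, so their sum is $o(r)$ in mean.

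The terms are now independent and have bounded variances, and their means form a Riemann sum. With (42) and (B.1),
$$
\limsup_{t\to\infty}\ \mathbb E\Big|\frac{X(r)}r+\int_0^{u_0}\bar J(1/u)\,du\Big|\le\frac C{u_0}+\frac{Cu_0\ln^2(2+h)}h.
$$
Let $h\to\infty$. The integrand is non-negative, by the representation given before (44). Comparison with $u_0=1$ shows that the integral is bounded in $u_0$. It therefore converges to $\nu<\infty$, and $X(y\sqrt t)/\sqrt t\to-\nu y$ in probability. Reflection gives the same result for $y<0$.

**A random distance.** Since $P+Y\ge0$, the function $X(r)+k_Fr/\pi$ is non-decreasing. The convergence is therefore locally uniform in $y$, and we may insert the random position of the detector. This proves (43) in probability.

Finally, (9) and (B.1) with $u_0=h=1$ show that every moment norm of $X(r)$ is $O(|r|+\ln^2t)$. By monotonicity, every moment norm of $\sup_{|r|\le m\sqrt t}|X(r)|$ is $O(m\sqrt t)$. Summing over $m$ against the Gaussian tail of the distance, with Hölder's inequality, bounds the fourth moment of $X/\sqrt t$ at the detector. Hence (43) holds in mean square.

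## Appendix C. The independent noise does not vanish

Suppose that $\sigma_\xi=0$. We shall find two sets of paths on a block of length $h$ that have equal displacements but very different charges.

First take a straight path with velocity $v\in[h^{-1/2},2h^{-1/2}]$ and use the splitting (34) with $v_0$ replaced by $v$. For a barrier at rest, $A(k',k)$ is even in $k'$. The window $\Delta$ thus sends at least half of the total (25), taken at $D=0$, into right movers. For large $h$,
$$
q\ge\int_{k_F-v}^{k_F+v}\frac{du}{2\pi}\,\big(uR_uh-C\sqrt h\big)-C\ln h\ge\mu_0\gamma(h)-C'\ln h. \tag{C.1}
$$

Given $\gamma(h)$, a Brownian path is this straight line plus a Brownian bridge $\zeta$. Put $s'=\min(s,h-s)$. By the law of the iterated logarithm, $\zeta(s)/\sqrt{s'(1+|\ln s'|)}$ is a continuous Gaussian process on $[0,h]$. A centred Gaussian measure on a separable Banach space gives positive mass to every centred ball [21], and $q$ is continuous in the path. So, with positive conditional probability, (C.1) holds with a larger constant, and the values of $M$ computed within the block at its two ends are at most $C$.

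Now let $\delta=(\mu_0-\mu)/2$, which is positive by (41). Under our supposition $\xi(h)/\sqrt h\to0$ in probability. For large $h$ there is therefore positive probability that
$$
\sqrt h\le\gamma(h)\le2\sqrt h,\qquad q\le\mu_0\gamma(h)-\delta\sqrt h,\qquad M\le\ln h\ \text{ at both ends}. \tag{C.2}
$$

Regard the block as the $j$th of $n$ blocks. Label the time before it 1, the block itself 2, and the time after it 3. Two applications of (21), in each of which one interval has length $h$, give
$$
Y(nh,0)=Y_2+\big[Y_3+S_3Y_1S_3^\dagger\big]+O\big((M+\ln h)^2\big)
$$
in trace norm. Here $M$ is the larger of its values at the two ends of the block. For given increments outside the block, the bracket depends on the block only through its total displacement. The part of $M$ that comes from outside is independent of the block and has bounded moments.

Let $f_j$ be the conditional expectation of $\xi(nh)$ given the increments in the block. Sample two block paths with a common displacement, independently given that displacement. With a positive probability that depends only on $h$, the first is nearly straight in the above sense and the second satisfies (C.2). Their values of $f_j$ then differ by at least $\delta\sqrt h-C\ln^2h$.

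Fix $h$ so large that this exceeds 1. Then $\mathrm{Var}\,f_j\ge c_h>0$, uniformly in $j$ and $n$. The $f_j$ are projections of $\xi(nh)$ on mutually orthogonal subspaces, so $\mathbb E\xi(nh)^2\ge nc_h$. Hence $\sigma_\xi^2\ge c_h/h$, which contradicts the supposition.
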